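\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\tor}{{\operatorname{tor}}}
\newcommand{\rem}{\medskip\noindent{\bf Remark: }}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Rojtman's theorem for arbitrary schemes}
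\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Rojtman theorem for every separated scheme $X$ of finite type
over an algebraically closed field, at all primes and without resolution
of singularities: the torsion of the zeroth Suslin homology is the
torsion of the universal $1$-motive to which this group maps. The
statement known for normal schemes holds for a semi-normal $X$ exactly when
$H^1_\et(X,\Z)=0$. Geisser's question on semi-normal schemes has a negative
answer in general, but a positive one for the fibers of flat projective
morphisms between smooth varieties.
\end{abstract}

\section{Introduction}
The theorem of Abel and Jacobi identifies the divisor classes of degree zero
on a smooth projective curve over an algebraically closed field $k$ with the
points of the Jacobian. In higher dimension the albanese map
$CH_0(X)^0\to\Alb_X(k)$ is often far from injective \cite{mumford}. It is
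still bijective on torsion, by a theorem of Rojtman \cite{rojtman} which was
completed at the characteristic $p$ of $k$ by Milne \cite{milne}.

For schemes which need not be proper one uses Suslin homology and Serre's
semi-abelian albanese variety, and the statement becomes
\begin{equation}\label{classical}
{}_\tor H_0^S(X,\Z)\stackrel{\sim}{\longrightarrow}{}_\tor\Alb_X(k),
\qquad H_1^S(X,\Z)\otimes\Q/\Z=0 .
\end{equation}
Spiess and Szamuely \cite{ss} proved this away from $p$ for open subschemes
of smooth projective varieties. Barbieri-Viale and Kahn \cite{bvk} treated
normal schemes in characteristic $0$, and Geisser \cite[Thm.~1.1]{geisser}
normal schemes in any characteristic, the $p$-part being conditional on
resolution of singularities. The isomorphism on $p$-torsion was obtained
unconditionally for normal projective schemes in \cite{duality}, and for open
subschemes of smooth projective varieties by Ghosh and Krishna \cite{gk}.
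Without normality, \eqref{classical} fails already for curves. We prove a form
of the theorem which needs neither normality nor resolution of singularities.

Let $X$ be connected, separated and of finite type over $k$.
Semi-normalization does not change the Suslin complex, so
\emph{we assume throughout that $X$ is reduced, and semi-normal if $p=0$}.
The group
$$L_X=\Hom(H^1_\et(X,\Z),\Z)$$
is a lattice, which vanishes for normal $X$. A $\Z$-torsor has a monodromy
along every Suslin $1$-cycle. This defines a map $H_1^S(X,\Z)\to L_X$; we
denote its image by $N_X$, and the saturation of $N_X$ in $L_X$ by $\bar N_X$.

A \emph{morphism} from $X$ to a $1$-motive $M=[\Lambda\to G]$ is a
$\Lambda$-torsor on $X$ together with an equivariant morphism from the torsor
to $G$. There is a universal one, whose target
$M_X=[u_X:L_X\to G_X]$ is, up to isogeny, the Albanese $1$-motive of
\cite{bs,ramachandran,geisser}. We call a morphism \emph{regular} if its torsor
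has trivial monodromy along all Suslin $1$-cycles. A regular morphism induces
a map $H_0^S(X,\Z)^0\to M(k)$ in the derived category, and hence a map from
${}_\tor H_0^S(X,\Z)$ to the group ${}_\tor M=H_1(M(k)\otimes^L\Q/\Z)$ of
torsion points of $M$.

\begin{theorem}\label{main}
For every $X$ and in every characteristic, there is a universal regular
morphism from $X$ to a $1$-motive, with target
$R_X=[L_X/\bar N_X\to G_X/u_X(\bar N_X)]$, and it induces an isomorphism
$${}_\tor H_0^S(X,\Z)\stackrel{\sim}{\longrightarrow}{}_\tor R_X .$$
The group $H_1^S(X,\Z)$ is the direct sum of $N_X$, a finite group and a
divisible group.
\end{theorem}

For normal $X$ we have $R_X=[0\to\Alb_X]$ and $N_X=0$. More generally, we
obtain the exact range of validity of \eqref{classical}.

\begin{corollary}\label{criterion}
The albanese map ${}_\tor H_0^S(X,\Z)\to{}_\tor\Alb_X(k)$ is surjective, and
it is bijective if and only if $N_X$ has finite index in $L_X$. Both
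statements in \eqref{classical} hold if and only if $H^1_\et(X,\Z)=0$.
\end{corollary}

The last condition holds for geometrically unibranch schemes, and for schemes
with finite abelianized fundamental group, whatever their singularities.

Away from $p$, or under resolution of singularities,
\cite[Thm.~3.1]{geisser} shows that ${}_\tor H_0^S(X,\Z)$ is some quotient of
${}_\tor M_X$ (see \cite{bvk} for characteristic $0$); Theorem \ref{main}
determines this quotient. In characteristic $0$, Hu and Kahn \cite{hu} showed
that each Suslin homology group is the sum of a uniquely divisible group,
finitely many copies of $\Q/\Z$, and a finitely generated group. Rojtman
theorems for the Levine--Weibel Chow group of a singular variety, as in
\cite{biswas,krishna}, concern a different group.

The idea of the proof is to use the universal $L_X$-torsor on $X$ to construct
an extension of the Suslin complex by $L_X$. Its homology fits into an exact
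sequence
\begin{equation}\label{five}
0\to\hat H_1(X)\to H_1^S(X,\Z)\to L_X\to\hat H_0(X)\to H_0^S(X,\Z)\to0,
\end{equation}
and behaves like the Suslin homology of a normal scheme:

\begin{theorem}\label{key}
The universal morphism induces a surjection $\hat H_0(X)^0\to G_X(k)$ with
uniquely divisible kernel, and $\hat H_1(X)$ has a divisible subgroup of
finite index.
\end{theorem}

Following \cite{geisser}, we reduce to the smooth case by comparing Suslin
homology with albanese schemes on a proper hypercover. In place of descent for
$l$-hyperenvelopes we use Tsen's theorem, which gives enough descent in degrees
at most one for every proper hypercover.

\smallskip

Geisser proposed another extension to non-normal schemes. If $X_\bullet\to X$
is a proper hypercover by normal schemes, with albanese schemes $\A_{X_q}$, he
asked at the end of \cite{geisser} whether the map
$${}_\tor H_0^S(X,\Z)\to{}_\tor\big(\A_{X_0}(k)/d\A_{X_1}(k)\big)$$
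is bijective for all semi-normal $X$. He proved this for curves, and pointed out
the albanese kernel of $X_0$ as a possible obstruction. We will see that
$N_X\subseteq\ker u_X$, and we call $\df(X)=\ker u_X/N_X$ the \emph{defect}
of $X$.

\begin{theorem}\label{defect}
The defect is a lattice, and there is an exact sequence
$$0\to\df(X)\otimes\Q/\Z\to{}_\tor H_0^S(X,\Z)\to
{}_\tor\big(\A_{X_0}(k)/d\A_{X_1}(k)\big)\to0 .$$
a) The defect vanishes for all $X$ (for all proper $X$) over $k$ if and only if
$H_0^S(Y,\Z)^0\to\Alb_Y(k)$ is injective for all open subschemes $Y$ of smooth
projective varieties (for all smooth projective varieties $Y$) over $k$.

\noindent
b) Suppose that $k$ is not the algebraic closure of a finite or a global field.
For every $1$-motive $M=[u:L\to G]$ and every direct summand $N$ of $\ker u$,
there is an integral semi-normal $X$ with $(M_X,N_X)\cong(M,N)$.
\end{theorem}

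Thus the answer is negative over all the fields in b), and the lattice $N_X$
cannot be eliminated from Theorem \ref{main}. It is positive over $\bar\F_p$,
as was observed in \cite{geisser}. Over the algebraic closure of a global field
we do not decide the question: by a), its restriction to proper schemes is
equivalent to the conjecture of Bloch and Beilinson that the albanese kernel
vanishes. On the other hand, the answer is positive over every $k$ for
degenerations, although their components can have large albanese kernels.

\begin{theorem}\label{fibers}
Let $f:Y\to S$ be a surjective projective morphism of varieties with $Y$ smooth,
and let $X$ be the semi-normalization of a connected component of a closed
fiber. If $\dim X=\dim Y-\dim S$, then $\df(X)=0$, so that
$${}_\tor CH_0(X)={}_\tor H_0^S(X,\Z)\cong
{}_\tor\big(\A_{X_0}(k)/d\A_{X_1}(k)\big).$$
\end{theorem}

\medskip
Notation: Except for torsors under lattices, schemes are separated and of finite
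type over $k$ unless we say otherwise. A scheme is \emph{good} if it is an open
subscheme of a smooth projective scheme. We write $C_*(X)$ for the Suslin complex
\cite{sv}, $\partial$ for its differential, and $H_i^S(X)$ for $H_i^S(X,\Z)$. A
superscript $0$ on a group of cycles denotes the part of degree zero. An abelian
group $A$ is \emph{almost divisible} if it has a divisible subgroup of finite
index, or equivalently if the order of $A/n$ is bounded independently of $n$.
Such a group is the direct sum of a finite and a divisible group. The property
passes to quotients and extensions, and it holds for the $k$-points of every
closed subgroup of a semi-abelian variety.

\section{The Albanese $1$-motive}
A $1$-motive is a complex $M=[v:\Lambda\to G]$ with a lattice $\Lambda$ in
homological degree $1$ and a semi-abelian variety $G$ in degree $0$. For a
complex of abelian groups $K=[v:K_1\to K_0]$ we put
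${}_\tor K=H_1(K\otimes^L\Q/\Z)$, so that there is an exact sequence
\begin{equation}\label{uct}
0\to\ker v\otimes\Q/\Z\to{}_\tor K\to{}_\tor\coker v\to0 .
\end{equation}
The group ${}_\tor M={}_\tor M(k)$ consists of the pairs in
$G(k)\oplus\Lambda_\Q$ whose entries have the same image in $G(k)_\Q$, modulo the
pairs $(v(\lambda),\lambda)$ with $\lambda\in\Lambda$. Hence
\begin{equation}\label{tormot}
0\to{}_\tor G(k)\to{}_\tor M\to\Lambda\otimes\Q/\Z\to0
\end{equation}
is exact.

Torsors are taken in the \'etale topology. A torsor under a lattice is a
separated \'etale $X$-scheme, and its pull-back to any normal scheme is trivial.
The group $H^1_\et(X,\Z)$ is a lattice by \eqref{cocycle} below. Writing $L=L_X$,
we thus have $H^1_\et(X,\Lambda)=\Hom(L,\Lambda)$. Let $\pi:\hat X\to X$ be an
$L$-torsor corresponding to the identity.

A \emph{morphism} $X\to M$ is a pair $(P,f)$ of a $\Lambda$-torsor $P$ and a
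morphism $f:P\to G$ with $f(y+\lambda)=f(y)+v(\lambda)$, up to isomorphisms of
$P$ and translations of $G$. Equivalently, it is a pair $(\rho,f)$ of a
homomorphism $\rho:L\to\Lambda$ and a morphism $f:\hat X\to G$, up to
translation, with
$$f(y+\lambda)=f(y)+v\rho(\lambda)\qquad(\lambda\in L).$$
Such morphisms can be composed with morphisms of schemes on one side and with
morphisms of $1$-motives on the other.

For a normal scheme $Y$ let $D_Y=\Z[\pi_0(Y)]$, and let $\alb:Y\to\A_Y$ be the
albanese scheme \cite{ramachandran}, \cite[\S2]{geisser}. It is an extension of
$D_Y$ by the product $\A_Y^0$ of the albanese varieties of the components of $Y$.
Every morphism from $Y$ to a semi-abelian variety extends uniquely to a
homomorphism on $\A_Y$. The image of $Y(k)$ generates $\A_Y(k)$, and $\alb$
induces a surjection $H_0^S(Y)\to\A_Y(k)$ by \cite[Lemma 3.1]{ss}. We denote its
kernel by $T(Y)$.

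\subsection{Proper hypercovers}
By a \emph{hypercover} we mean a $2$-truncated proper hypercover
$a:X_\bullet\to X$ consisting of normal schemes. We write $\delta_i$ for the face
maps and $d$ for their alternating sum. By de Jong's theorem \cite{dejong} and
\cite[6.2.5]{deligne}, there is a proper surjection $X_0\to X$ with $X_0$ good,
and every such surjection extends to a hypercover consisting of good schemes.

A $\Z$-torsor on $X$ has a section over $X_0$. The difference of its two
pull-backs to $X_1$ is a locally constant function, and this gives an isomorphism
\begin{equation}\label{cocycle}
H^1_\et(X,\Z)\cong H^1(\Hom(D_{X_\bullet},\Z))=\Hom(H_1(D_{X_\bullet}),\Z),
\end{equation}
see \cite[Prop.~3.2]{geisser}. Indeed, a locally constant cocycle on $X_1$ is
the same as one on $X_0\times_XX_0$, and \'etale sheaves satisfy effective
descent for proper surjections \cite[VIII 9.4]{sga4}.

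Fix a lift $s:X_0\to\hat X$ of $a$, and define $c:D_{X_1}\to L$ by
$s\delta_0(y)=s\delta_1(y)+c(y)$. Then $cd=0$, and by \eqref{cocycle} the map
$c:H_1(D_{X_\bullet})\to L$ is surjective with finite kernel. Let $F$ be one of
the functors $Y\mapsto C_0(Y)$, $H_0^S(Y)$, $\A_Y(k)$, $D_Y$. Each has a degree
map to $D_Y$, so that we can form the complex
$$F^+:\qquad F(X_2)\stackrel{d}{\longrightarrow}F(X_1)
\stackrel{(d,-c)}{\longrightarrow}F(X_0)\oplus L$$
in degrees $2,1,0$. When we speak of the degree of an element of $H_0(F^+)$, the
elements of $L$ have degree zero.

\begin{lemma}\label{aplus}
The group $H_1(\A^+)$ is almost divisible, and $H_0(\A^+)^0=G'(k)$ for the
quotient $G'$ of $\A^0_{X_0}$ by a reduced closed subgroup.
\end{lemma}

\begin{proof}
The sequence $0\to L\to D^+\to D_{X_\bullet}\to0$ has connecting map $-c$.
Hence $H_0(D^+)=\Z$, and $H_1(D^+)$ is finite. We obtain an exact sequence
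\begin{multline*}
H_1(\A^0_{X_\bullet}(k))\to H_1(\A^+)\to H_1(D^+)\\
\to\A^0_{X_0}(k)/d\A^0_{X_1}(k)\to H_0(\A^+)^0\to0 .
\end{multline*}
The first group is a quotient of the group of points of a closed subgroup of
$\A^0_{X_1}$, which gives the first claim. The kernel of
$\A^0_{X_0}(k)\to H_0(\A^+)^0$ is a finite union of cosets of $d\A^0_{X_1}(k)$,
so it is closed.
\end{proof}

\begin{proposition}\label{universal}
There is a universal morphism from $X$ to a $1$-motive. Its target has the form
$M_X=[u_X:L\to G_X]$, and its torsor is $\hat X$. For every hypercover, $G_X$ is
the quotient of $G'$ by an infinitesimal subgroup, and $u_X$ is the natural map
$L\to H_0(\A^+)^0=G_X(k)$. In particular,
$$\big(\A_{X_0}(k)/d\A_{X_1}(k)\big)^0\cong G_X(k)/u_X(L).$$
\end{proposition}

\begin{proof}
The map $b:X_0\times L\to\hat X$, $(x,\lambda)\mapsto s(x)+\lambda$, is the base
change of $a$, so it is proper and surjective. Fix $x_0\in X_0(k)$. The formula
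$$g(x,\lambda)=(\alb(x)-\alb(x_0),\lambda)\in H_0(\A^+)^0$$
defines an $L$-equivariant morphism $g:X_0\times L\to G'$, whose values generate
$G'(k)$. It is constant on the fibers of $b$. Indeed, if
$b(x,\lambda)=b(x',\lambda')$, there is a $y\in X_1(k)$ with $\delta_0y=x$ and
$\delta_1y=x'$. Then $\lambda'=\lambda+c(y)$, and the two values of $g$ differ by
the boundary of $\alb(y)$.

Let $(\rho,f)$ be a morphism from $X$ to $[v:\Lambda\to G]$, normalized by
$fs(x_0)=0$. The extension of $fs$ to $\A_{X_0}$ and the map $v\rho$ define a
homomorphism $\A_{X_0}(k)\oplus L\to G(k)$. It kills the boundary of $\alb(y)$
for all $y\in X_1(k)$, so it factors through $H_0(\A^+)$. Hence there is a unique
homomorphism of algebraic groups $h:G'\to G$ with $hg=fb$, and its composition
with $L\to G'(k)$ is $v\rho$.

Call a closed subgroup scheme $J\subseteq G'$ admissible if $X_0\times L\to G'/J$
factors through a morphism $\hat X\to G'/J$. For $h$ as above, $\ker h$ is
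admissible, because $\hat X$ is reduced and $f$ maps its points to the closed
subgroup $G'/\ker h$ of $G$. Applying this to $G=G'/J_1\times G'/J_2$, we see that
the intersection of two admissible subgroups is admissible. So there is a
smallest admissible subgroup $J_0$, and $[L\to G'/J_0]$ has the universal
property.

To see that $J_0$ is infinitesimal we use the graph, as in the proof of
\cite[Thm.~1.2]{geisser}. The reduced image $\Gamma\subseteq\hat X\times G'$ of
$(b,g)$ is closed, and $\Gamma\to\hat X$ is proper and bijective on $k$-points.
It is therefore a finite universal homeomorphism. If $p=0$ it is an isomorphism,
since $\hat X$ is \'etale over a semi-normal scheme, and so $J_0=0$. If $p>0$,
choose a quasi-compact open subset of $\hat X$ which maps onto $X$. Over this
subset we have $\OO_\Gamma^{p^r}\subseteq\OO_{\hat X}$ for some $r$, and by
$L$-equivariance the inclusion holds everywhere. Hence the kernel of the $r$-th
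Frobenius map of $G'$ is admissible.
\end{proof}

\section{Rojtman's theorem}
We first construct the sequence \eqref{five}. Let $W\subseteq\Delta^i\times X$ be
a generator of $C_i(X)$, with normalization $\tilde W$. The normalization of
$W\times_X\hat X$ is $\tilde W\times_X\hat X\cong\tilde W\times L$. Hence the
irreducible components of $W\times_X\hat X$ are finite and birational over $W$,
and $L$ permutes them simply transitively. Every generator of $C_i(\hat X)$ is
such a component, so $\pi_*$ identifies $C_*(X)$ with the coinvariants of $L$ on
$C_*(\hat X)$. Put
$$\hat C_0(X)=\big(C_0(\hat X)\oplus L\big)\big/
\big\langle[y+\lambda]-[y]-\lambda\big\rangle .$$
The choice of a section of $\hat X(k)\to X(k)$ shows that this is an extension of
$C_0(X)$ by $L$. Translation by $\lambda$ changes the class of a zero-cycle $z$
in $\hat C_0(X)$ by $\deg(z)\lambda$. Since boundaries have degree zero, the
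composition $C_1(\hat X)\to C_0(\hat X)\to\hat C_0(X)$ factors through a map
$\hat\partial$ on $C_1(X)$. We obtain a complex
$$\hat C_*(X):\qquad\cdots\to C_2(X)\stackrel{\partial}{\longrightarrow}C_1(X)
\stackrel{\hat\partial}{\longrightarrow}\hat C_0(X),$$
which is an extension of $C_*(X)$ by $L$. Its homology groups are the
$\hat H_i(X)$, the sequence \eqref{five} is the long exact sequence, and the
connecting map $H_1^S(X)\to L$ is the monodromy, with image $N=N_X$.
Automorphisms of the torsor $\hat X$ act trivially on $\hat C_0(X)^0$. Hence the
subcomplex $\hat C_*(X)^0$ ending in this group is functorial in $X$, and so
is $N_X$.

A morphism $(\rho,f)$ from $X$ to $M=[v:\Lambda\to G]$ induces a map
$$\psi:\hat H_0(X)^0\to G(k),\qquad
\textstyle\sum n_i[y_i]+\lambda\mapsto\sum n_if(y_i)+v\rho(\lambda),$$
because the summation map $C_0(G)^0\to G(k)$ kills boundaries
\cite[Lemma 3.1]{ss}. For the universal morphism this shows that
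$N\subseteq\ker u_X$. The morphism $(\rho,f)$ is \emph{regular} if $\rho(N)=0$.
In this case we have maps of complexes
\begin{equation}\label{roof}
H_0^S(X)^0\stackrel{\sim}{\longleftarrow}\big[L/N\to\hat H_0(X)^0\big]
\stackrel{(\rho,\psi)}{\longrightarrow}M(k),
\end{equation}
the first of which is a quasi-isomorphism. They define
${}_\tor H_0^S(X)\to{}_\tor M$.

The following lemma replaces resolution of singularities.

\begin{lemma}\label{lift}
If $a:Y\to X$ is proper and surjective, then
$$C_1(X)=a_*C_1(Y)+\partial C_2(X).$$
\end{lemma}

\begin{proof}
A generator of $C_1(X)$ comes from $C_1(B)$, where $B$ is its normalization, a
smooth affine curve with function field $K$. There is a finite normal extension
$K'/K$ such that the generic point of the normalization $B'$ of $B$ in $K'$ lifts
to $Y$, and by properness $B'\to X$ lifts to $Y$. It thus suffices to treat
$B'\to B$.

Let $U(B)\subseteq K^\times$ be the group of functions with value $1$ at all
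points at infinity of $B$. By \cite[Thm.~3.1]{sv} we have $H_1^S(B)=0$ and
$H_0^S(B)=C_0(B)/\dv U(B)$. So $\partial$ identifies $C_1(B)/\partial C_2(B)$
with $\dv U(B)$, and similarly for $B'$. It suffices to show that the norm
$\Nm:U(B')\to U(B)$ is surjective. If $K'/K$ is purely inseparable of degree $q$,
then $K'=K^{1/q}$, the norm is the $q$-th power map, and this is clear. We may
therefore assume that $K'/K$ is Galois, with group $\Gamma$.

By weak approximation, $Q'=K'^\times/U(B')$ is the direct sum of the groups
$Q'_w=K'^\times/(1+\mathfrak m_w)$ over the points $w$ at infinity of $B'$, and
similarly for $Q=K^\times/U(B)$. We claim that the norm $Q'_\Gamma\to Q$ is
injective. It is the direct sum of the local norms
$(Q'_w)_{\Gamma_w}\to Q_v$, where we choose one $w$ above each point $v$ at
infinity of $B$. The decomposition group $\Gamma_w$ is the inertia group; let $e$
be its order. The local norm preserves the normalized valuation and is the $e$-th
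power map on $k^\times$. Its kernel on $Q'_w$ is therefore $\mu_e(k)$. If $t$ is a
uniformizer at $w$, the tame character $\sigma\mapsto\sigma(t)/t$ maps $\Gamma_w$
onto $\mu_e(k)$. So this kernel vanishes in the coinvariants, which proves the
claim.

Let $\alpha\in U(B)$. By Tsen's theorem, $\alpha=\Nm(\beta)$ for some
$\beta\in K'^\times$. By the claim we can write
$\beta=\beta_0\prod_\sigma\sigma(\gamma_\sigma)/\gamma_\sigma$ with
$\beta_0\in U(B')$ and $\gamma_\sigma\in K'^\times$. Then $\Nm(\beta_0)=\alpha$.
\end{proof}

\begin{proposition}\label{descent}
For every hypercover, $(s_*,\id)$ induces an isomorphism
$H_0((H_0^S)^+)\cong\hat H_0(X)$. Moreover, $\hat H_1(X)$ is a quotient of a
group $E$ which fits into an exact sequence
$$H_1^S(X_0)\to E\to H_1((H_0^S)^+)\to0 .$$
\end{proposition}

\begin{proof}
In the double complex $C_*(X_\bullet)$ replace the row $C_0(X_\bullet)$ by
$C_0^+$, and let $\mathcal K$ be the total complex. Taking Suslin homology first,
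we find $H_0(\mathcal K)=H_0((H_0^S)^+)$, and the exact sequence for
$E=H_1(\mathcal K)$. Define a map of complexes $\mathcal K\to\hat C_*(X)$ by
$(s_*,\id)$ in degree $0$, by $a_*$ on $C_i(X_0)$ for $i>0$, and by zero on
$C_*(X_q)$ for $q>0$. We have to show that it is bijective on $H_0$ and
surjective on $H_1$.

The sequence $C_0(X_1)\to C_0(X_0)\to C_0(X)\to0$ is exact because $k$ is
algebraically closed. Since $L$ injects into $\hat C_0(X)$, it follows that
\begin{equation}\label{zero}
C_0(X_1)\stackrel{(d,-c)}{\longrightarrow}C_0(X_0)\oplus L\to\hat C_0(X)\to0
\end{equation}
is exact. Lemma \ref{lift} gives $\hat\partial C_1(X)=s_*\partial C_1(X_0)$, and
the claim on $H_0$ follows. By the same lemma, a class in $\hat H_1(X)$ is
represented by $a_*w$ for some $w\in C_1(X_0)$. By \eqref{zero},
$(\partial w,0)$ is the image of some $z\in C_0(X_1)$. Then $w-z$ is a cycle of
$\mathcal K$ which maps to $a_*w$.
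\end{proof}

We next collect what is needed about good schemes. Under resolution of
singularities, the following lemma goes back to \cite{suslinhom}.

\begin{lemma}\label{frobenius}
Let $p>0$, and let $Y$ be a dense open subscheme of a smooth scheme $\bar Y$.
Then $H_i^S(Y,\Z/p^r)\cong H_i^S(\bar Y,\Z/p^r)$ for all $i$ and $r$.
\end{lemma}

\begin{proof}
We first show that the relative Frobenius map $F_Z:Z\to Z^{(p)}$ of a smooth
scheme $Z$ is bijective on Suslin homology. The maps
$\phi:\Delta^i\to\Delta^i$, $(t_j)\mapsto(t_j^p)$, commute with the faces, and so
do the linear homotopies between $\phi$ and the identity. By
\cite[Lemma 2.18]{mvw}, $\phi^*$ is chain homotopic to the identity of
$C_*(Z^{(p)})$. For a generator $W$ of $C_i(Z)$ we have
$F_{Z*}W=\phi^*W^{(p)}$, because both cycles have the same irreducible support
and the same degree over $\Delta^i$. Since $W\mapsto W^{(p)}$ is an isomorphism
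of complexes, the assertion follows.

Now $F_{Z\times\G_m}$ is the composition of $F_Z\times1$ and $1\times F_{\G_m}$,
in either order. Hence $1\times F_{\G_m}$ is injective on $H_*^S(Z\times\G_m)$
and surjective on $H_*^S(Z^{(p)}\times\G_m)$. Every smooth scheme is of the form
$Z^{(p)}$, so this map is always bijective. Let $\mathbf M(Z)$ be Voevodsky's
motive of $Z$, so that $H_i^S(Z)=\Hom(\Z[i],\mathbf M(Z))$. The map $F_{\G_m}$
acts as multiplication by $p$ on the summand $\Z(1)[1]$ of $\mathbf M(\G_m)$.
Therefore $\Hom(\Z[i],\mathbf M(Z)(n))$ is uniquely $p$-divisible for $n=1$ and
all $i$. Replacing $Z$ by $Z\times\G_m^{n-1}$ gives the same for all $n\geq1$.
The lemma follows by cutting $\bar Y-Y$ into smooth strata and using the Gysin
triangle, which exists over every perfect field \cite[Thm.~15.15]{mvw}.
\end{proof}

\begin{proposition}\label{good}
If $Y$ is good, then $T(Y)$ is uniquely divisible and $H_1^S(Y)$ is almost
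divisible.
\end{proposition}

\begin{proof}
We can assume that $Y$ is dense in a smooth projective variety $\bar Y$. The
group $H_0^S(Y)^0$ is generated by images of generalized Jacobians of smooth
curves, so it is divisible. The surjection $H_0^S(Y)^0\to\Alb_Y(k)$ is bijective
on torsion, by \cite[Thm.~1.1]{ss} away from $p$ and by \cite[Thm.~1.7]{gk} at
$p$. The snake lemma shows that its kernel is uniquely divisible.

The abelian tame fundamental group $\pi_1^{t,ab}(Y)$ is the sum of the
prime-to-$p$ part of $\pi_1^{ab}(Y)$ and the $p$-part of $\pi_1^{ab}(\bar Y)$. It
is an extension of the Tate module of $\Alb_Y(k)$ by a finite group $\Phi$
\cite[\S4]{ss}. We claim that $H_1^S(Y,\Z/n)$ has the same order as
$\pi_1^{t,ab}(Y)/n$. For $n$ invertible in $k$ this is the theorem of Suslin and
Voevodsky \cite{sv}, \cite[Thm.~1.1]{gs}. For $n=p^r$ we have
$$H_1^S(Y,\Z/n)\cong H_1^S(\bar Y,\Z/n)\cong CH_0(\bar Y,1,\Z/n)
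\cong\Hom(H^1_\et(\bar Y,\Z/n),\Q/\Z).$$
The first isomorphism is Lemma \ref{frobenius}. The second is duality for the
motive of a smooth projective variety over a perfect field \cite[\S2]{deglise},
combined with \cite[Thm.~19.1]{mvw}. The third is the duality theorem of
\cite{duality}. None of these uses resolution of singularities. The coefficient
sequence
$$0\to H_1^S(Y)/n\to H_1^S(Y,\Z/n)\to{}_n\Alb_Y(k)\to0$$
now shows that the order of $H_1^S(Y)/n$ is at most that of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose a hypercover consisting of good schemes. The exact sequence of complexes
$0\to T(X_\bullet)\to(H_0^S)^+\to\A^+\to0$ and Proposition \ref{descent} give an
exact sequence
\begin{multline*}
H_1(T(X_\bullet))\to H_1((H_0^S)^+)\to H_1(\A^+)\\
\stackrel{\beta}{\longrightarrow}H_0(T(X_\bullet))\to\hat H_0(X)\to
H_0(\A^+)\to0 .
\end{multline*}
By Proposition \ref{universal}, the restriction of the last surjection to elements
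of degree zero is the map $\psi:\hat H_0(X)^0\to G_X(k)$ of the universal morphism.
The groups $H_i(T(X_\bullet))$ are $\Q$-vector spaces by Proposition \ref{good},
and $H_1(\A^+)$ is almost divisible by Lemma \ref{aplus}. The image of $\beta$ is
thus almost divisible and torsion free, so it is a $\Q$-subspace. Hence
$\ker\psi=\coker\beta$ is uniquely divisible.

It also follows that $(\ker\beta)/n\cong H_1(\A^+)/n$ for all $n$. So
$\ker\beta$ is almost divisible, and then so is $H_1((H_0^S)^+)$. By Propositions
\ref{descent} and \ref{good}, the same holds for $\hat H_1(X)$.
\end{proof}

We write $V_X$ for the kernel of $\hat H_0(X)^0\to G_X(k)$. The proof and
\eqref{five} show that for every proper surjection $X_0\to X$ with $X_0$ good,
we have maps
\begin{equation}\label{vx}
\df(X)=\ker u_X/N\hookrightarrow V_X\twoheadleftarrow T(X_0).
\end{equation}
In particular, $\df(X)$ is torsion free.

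\begin{proof}[Proof of Theorem \ref{main}]
The group $u_X(\bar N)$ is finite since $u_X(N)=0$, so $R_X$ is a $1$-motive. By
Proposition \ref{universal}, a regular morphism $X\to[\Lambda\to G]$ is a morphism
of $1$-motives $(\rho,h)$ on $M_X$ with $\rho(N)=0$. As $\Lambda$ is torsion free,
$\rho$ kills $\bar N$, and then $h$ kills $u_X(\bar N)$. This is the universal
property of $R_X$.

The map to $R_X(k)$ in \eqref{roof} is the composition of the two surjections
\begin{equation}\label{two}
\big[L/N\to\hat H_0(X)^0\big]\to\big[L/N\to G_X(k)\big]\to R_X(k).
\end{equation}
The kernel of the first is $V_X$, which is uniquely divisible. The kernel of the
second is $[\bar N/N\to u_X(\bar N)]$, which is acyclic because $\bar N/N$ is
finite and $\ker u_X/N$ is torsion free. So both maps become quasi-isomorphisms
after applying $-\otimes^L\Q/\Z$. Finally, $H_1^S(X)$ is an extension of the free
group $N$ by the almost divisible group $\hat H_1(X)$.
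\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
Write $R_X=[\Lambda\to G]$. Every morphism from $X$ to a semi-abelian variety is
regular, so the albanese morphism factors through $R_X$. The resulting map
$G\to\Alb_X$ is surjective. Its kernel on points is almost divisible, so it is
surjective on torsion. By \eqref{tormot}, the map
${}_\tor R_X\to{}_\tor\Alb_X(k)$ is then surjective, and its kernel maps onto
$\Lambda\otimes\Q/\Z$. Thus injectivity implies $\Lambda=0$, that is,
$\bar N=L$. Conversely, if $\Lambda=0$, then $G=\Alb_X$ by the universal property.
Lastly, $H_1^S(X)\otimes\Q/\Z\cong N\otimes\Q/\Z$ vanishes if and only if $N=0$.
The conditions $\bar N=L$ and $N=0$ hold together exactly when $L=0$.
\end{proof}

We also obtain \cite[Thm.~3.1]{geisser} without resolution of singularities, in
the following form.

\begin{corollary}\label{coefficients}
There is a functorial isomorphism $H_1^S(X,\Q/\Z)\cong{}_\tor M_X$.
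\end{corollary}

\begin{proof}
The cone of $L\to\hat C_*(X)^0$ is quasi-isomorphic to the reduced Suslin complex,
and $(\id,\psi)$ maps it to $M_X(k)$. The cone of this map has homology $0$, $V_X$
and $\hat H_1(X)$ in degrees $0$, $1$ and $2$. By Theorem \ref{key}, its homology
with coefficients in $\Q/\Z$ vanishes in degrees $1$ and $2$.
\end{proof}

\rem If $C$ has dimension at most one, its normalization $\tilde C$ satisfies
$T(\tilde C)=0$. Hence $N_C=\ker u_C$ by \eqref{vx}, in accordance with
\cite[Thm.~4.1]{geisser}. Every Suslin $1$-cycle on $X$ is supported on a closed
subscheme of dimension at most one. So $N_X$ is generated by the images of the
lattices $\ker u_C$ for the curves $C$ mapping to $X$. This describes $R_X$ in
terms of $1$-motives alone.

\section{Gluing points}
Let $Y$ be normal, connected and quasi-projective, and let $\Sigma\subseteq Y(k)$
be a finite non-empty set. We denote by $Y/\Sigma$ the scheme obtained by
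identifying the points of $\Sigma$ \cite{ferrand}. It is integral and semi-normal,
and it is projective if $Y$ is.

\begin{lemma}\label{glue}
For $X=Y/\Sigma$ we have $M_X=[\alb:\Z[\Sigma]^0\to\Alb_Y]$, and $N_X$ is the
kernel of $\Z[\Sigma]^0\to H_0^S(Y)$.
\end{lemma}

\begin{proof}
The reduced \v Cech nerve of $Y\to X$ is a hypercover, in which $X_q$ is the
disjoint union of $Y$ and the non-constant $(q+1)$-tuples in $\Sigma$. Sending the
component $Y$ of $X_1$ to zero and an isolated point $y$ to
$[\delta_0y]-[\delta_1y]$ identifies $H_1(D_{X_\bullet})$ with $\Z[\Sigma]^0$.
Thus $L=\Z[\Sigma]^0$, and $c(y)=dy$ for the isolated points $y$. Consequently
$(z,\lambda)\mapsto z+\lambda$ identifies $H_0(F^+)$ with $F(Y)$. Proposition
\ref{descent} gives $\hat H_0(X)=H_0^S(Y)$, and hence the description of $N_X$.
Likewise $G'=\Alb_Y$. Since $\hat X$ is obtained from $Y\times L$ by identifying
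points, the morphism $g$ in the proof of Proposition \ref{universal} descends to
$\hat X$, so that $G_X=G'$.
\end{proof}

For example, let $Y$ be a complex projective K3 surface. By \cite{mumford} it has
two points which are not rationally equivalent. Identifying them gives a
projective surface $X$ with $M_X=[\Z\to0]$ and $N_X=0$. Hence
\begin{equation}\label{counter}
{}_\tor H_0^S(X)\cong\Q/\Z,\qquad\A_{X_0}(k)/d\A_{X_1}(k)\cong\Z .
\end{equation}
Mumford's theorem is used in a similar way in \cite[\S9]{jannsen}. The next lemma
gives an affine surface satisfying \eqref{counter} over many more fields.

\begin{lemma}\label{surface}
Let $Z$ be the quotient of $\G_m^2$ by the involution
$(x,y)\mapsto(x^{-1},y^{-1})$. Then $Z$ is normal and $\Alb_Z=0$. If $k$ is not
the algebraic closure of a finite or a global field, there are $z,z_0\in Z(k)$
such that $[z]-[z_0]$ has infinite order in $H_0^S(Z)$.
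\end{lemma}

\begin{proof}
A finite quotient of a smooth variety is normal. A morphism from $Z$ to a
semi-abelian variety pulls back to a translate of a homomorphism $h$ on $\G_m^2$
with $h=-h$, so it is constant.

The symbol $(x,y)\mapsto\{x,y\}$ defines a map $H_0^S(\G_m^2)\to K_2(k)$ by
\cite[Thm.~5.1]{mvw}. As $\{x^{-1},y^{-1}\}=\{x,y\}$, it is well defined on
$C_0(Z)$, and by Lemma \ref{lift} it factors through $H_0^S(Z)$. By hypothesis $k$
contains $\Q(t)$ or $\F_p(t_1,t_2)$. So there are a valuation $w$ on $k$ and
$x,y\in k^\times$ such that $w(x)$ and $w(y)$ are linearly independent in the
$\Q$-vector space $w(k^\times)$. For $\alpha\neq0,1$ the elements $w(\alpha)$ and
$w(1-\alpha)$ are equal, or one of them vanishes. Hence
$\{\alpha,\beta\}\mapsto w(\alpha)\wedge w(\beta)$ is well defined on $K_2(k)$,
and $\{x,y\}$ has infinite order. We take for $z$ and $z_0$ the images of $(x,y)$
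and $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
The defect is a lattice by \eqref{vx}. The exact sequence is \eqref{uct} for the
middle complex of \eqref{two}, combined with Proposition \ref{universal}.

a) If $T(Y)=0$ for all good $Y$, then $\df(X)=0$ by \eqref{vx}. For proper $X$,
the scheme $X_0$ in \eqref{vx} is smooth and projective. Conversely, let $Y$ be
good and connected, and let $z$ be a zero-cycle with support $\Sigma$ which
represents a non-zero element of $T(Y)$. By Lemma \ref{glue}, $z$ defines a
non-zero element of $\df(Y/\Sigma)$.

b) Let $\bar N$ be the saturation of $N$ in $L$, so that $N=\bar N\cap\ker u$.
Choose a basis $e_1,\dots,e_r$ of $L$ such that $e_1,\dots,e_m$ is a basis of
$\bar N$. With $Z,z,z_0$ as in Lemma \ref{surface}, put
$$Y=G\times\mathbb A^1\times\prod_{j=m+1}^rZ .$$
This is normal, and $\Alb_Y=G$. Put $e_0=0$, and choose distinct
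$t_0,\dots,t_r\in k$. For $0\leq i\leq r$ let $y_i\in Y(k)$ have coordinates
$u(e_i)$ in $G$ and $t_i$ in $\mathbb A^1$, and let its coordinate in the $j$-th
copy of $Z$ be $z$ if $j=i$ and $z_0$ otherwise. Let $X=Y/\{y_0,\dots,y_r\}$. By
Lemma \ref{glue}, the map $e_i\mapsto[y_i]-[y_0]$ identifies $M$ with $M_X$, and
$N_X$ with the kernel of $L\to H_0^S(Y)$.

Projecting to the copies of $Z$, we see that $N_X\subseteq\bar N$. For $i\leq m$
the point $u(e_i)$ is killed by some $n>0$. Multiplication by $n$ on $G$ induces
an automorphism of the rational motive of $G$ \cite{aeh}, and hence of
$H_0^S(G)_\Q$. So $[u(e_i)]-[0]$ is torsion in $H_0^S(G)$. By homotopy invariance,
$\bar N$ maps to ${}_\tor H_0^S(Y)$. This group injects into $G(k)$ by Corollary
\ref{criterion}, and therefore $N_X=\bar N\cap\ker u=N$.
\end{proof}

\rem Over $\bar\F_p$ the points of generalized Jacobians are torsion. So $T(Y)$ is
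torsion for good $Y$, and vanishes by Proposition \ref{good}. Hence $V_X=0$ and
$L_X/N_X$ is finite, and we obtain $H_0^S(X)^0\cong\Alb_X(k)$ for every reduced
connected $X$.

\section{Degenerations}
Fix a prime $l\neq p$. By the theorem of Suslin and Voevodsky,
$H_1^S(X,\Q_l/\Z_l)$ is the Pontrjagin dual of $H^1_\et(X,\Z_l)$. Corollary
\ref{coefficients} therefore gives a functorial isomorphism
\begin{equation}\label{tate}
T_lM_X\otimes\Q\cong\Hom(H^1_\et(X,\Q_l),\Q_l),
\end{equation}
where $T_lM_X$ is the Tate module of ${}_\tor M_X$. By \eqref{tormot} there is a
functorial projection $T_lM_X\to L_X\otimes\Z_l$. If $X$ is defined over a
subfield $k_0$, then $\Aut(k/k_0)$ acts on all these groups by transport of
structure, and the maps are equivariant.

\begin{lemma}\label{retract}
Let $X$ be proper, and let $C\to X$ be a morphism from a proper scheme of
dimension at most one, defined over a finitely generated field $k_0\subseteq k$.
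If $H^1_\et(X,\Q_l)\to H^1_\et(C,\Q_l)$ has an $\Aut(k/k_0)$-equivariant
retraction, then $\df(X)=0$.
\end{lemma}

\begin{proof}
We are free to enlarge $k_0$, and can assume that $C$ is semi-normal. If $C$ is
not connected, we let $M_C$ and $N_C$ be the direct sums over its components. Put
$\Gamma=\Aut(k/k_0)$. We can assume that hypercovers of $X$ and of $C$ are defined
over $k_0$, together with their connected components, so that $\Gamma$ acts
trivially on $L_X$ and $L_C$. We can also assume that the canonical surjection of
abelian varieties $\A^0_{\tilde C}\to G_C$ is defined over $k_0$. The action of
$\Gamma$ on $G_C(k)$ is then the one given by this $k_0$-structure. The fixed
field of $\Gamma$ is purely inseparable over $k_0$, so that
$G_C(k)^\Gamma\otimes\Z_l=G_C(k_0)\otimes\Z_l$. This is a finitely generated
$\Z_l$-module by the theorem of Mordell--Weil and N\'eron \cite{langneron}.

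We claim that the projection $\nu\in L_C\otimes\Z_l$ of an invariant element
$\xi\in T_lM_C$ lies in $\ker u_C\otimes\Z_l$. For $n=l^r$, the component of $\xi$
at level $n$ is represented by a pair $(g,\nu_n/n)$ with $\nu_n\in L_C$,
$\nu_n\equiv\nu$ modulo $n$, and $ng=u_C(\nu_n)$. Its invariance means that
$g\in G_C(k)^\Gamma$. Hence $u_C(\nu)$ is divisible by every power of $l$ in
$G_C(k)^\Gamma\otimes\Z_l$, so it vanishes. This proves the claim.

Now let $\lambda\in\ker u_X$. The pairs $(0,\lambda/n)$ define an invariant
element of $T_lM_X$ with projection $\lambda$. By \eqref{tate} and the hypothesis,
a non-zero multiple of it lifts to an invariant element of $T_lM_C$. By the claim
and the equality $\ker u_C=N_C$, we find that $\lambda$ lies in the image of
$N_C\otimes\Q_l$, and hence in $N_X\otimes\Q_l$. So the lattice $\df(X)$ has rank
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
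Let $n=\dim X$; we can assume that $n\geq1$. Passing to the Stein factorization
and shrinking $S$, we can assume that $S$ is normal, that $f$ has geometrically
connected fibers, that $Y$ is closed in $\mathbb P^m\times S$, and that $X$ is the
semi-normalization of the fiber $Y_s$. Choose linear subspaces
$P''\subset P'\subseteq\mathbb P^m$ of codimension $n$ and $n-1$ such that
$Y_s\cap P''$ is finite and $Y_s\cap P'$ has dimension one. Let
$Y'=Y\cap(P'\times S)$, with projection $f':Y'\to S$, and put
$$\mathcal F=R^1f_*\Q_l,\qquad\mathcal F'=R^1f'_*\Q_l .$$
Let $j:U\to S$ be a smooth dense open subscheme on which all $R^if_*\Q_l$ are
lisse.

We use the relative hard Lefschetz theorem and the decomposition theorem for the
projective morphism $f$ on the smooth variety $Y$
\cite[5.4.10, 5.4.5, 5.3.8]{bbd}. (They extend from $\bar\F_p$ to any
algebraically closed field by the specialization argument of \cite[\S6]{bbd}.) By
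the former, the cup product with the $(n-1)$-st power of the hyperplane class,
$$\mathcal F\to R^{2n-1}f_*\Q_l(n-1),$$
is an isomorphism over $U$. The cycle class of $P'$ pulls back to a class in
$H^{2n-2}_{Y'}(Y,\Q_l(n-1))$, so this cup product factors through the restriction
$\mathcal F\to\mathcal F'$. We obtain a retraction
$j^*\mathcal F'\to j^*\mathcal F$, and hence a factorization
\begin{equation}\label{factor}
\mathcal F\to\mathcal F'\to j_*j^*\mathcal F'\to j_*j^*\mathcal F
\end{equation}
of the adjunction map $\alpha$.

We claim that $\alpha$ is bijective on the stalk at $s$. By the decomposition
theorem, $Rf_*\Q_l$ has a direct summand which is a shift of the intermediate
extension of $j^*\mathcal F$, and whose cohomology sheaf in degree $1$ is
$j_*j^*\mathcal F$. Hence $\alpha$ is surjective.

For injectivity, let $\OO$ be the henselization of $S$ at $s$, with field of
fractions $K$. The scheme $Y_\OO$ is regular and connected, and
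$\mathcal F_s=H^1_\et(Y_\OO,\Q_l)$. Up to a scalar, an element of the kernel is a
character $\chi:\pi_1(Y_\OO)\to\Z_l$ which vanishes on $\pi_1(Y_{\bar K})$. Its
restriction to $\pi_1(Y_K)$ thus comes from a character $\chi'$ of
$\Gal(K^{sep}/K)$. The scheme $Y_\OO\cap P''_\OO$ is finite over $\OO$, and its
generic fiber contains a point $y$ because $\dim Y_K=n$. The closure of $y$ is
the spectrum of a strictly henselian local ring, so $\chi$ vanishes on the
absolute Galois group of the residue field of $y$. Therefore $\chi'$ vanishes on
an open subgroup, and $\chi'=0$ since $\Z_l$ is torsion free. As
$\pi_1(Y_K)\to\pi_1(Y_\OO)$ is surjective, we get $\chi=0$. This proves the claim.

Choose a finitely generated field $k_0$ over which the embedding
$Y\subseteq\mathbb P^m\times S$, the point $s$, and $P'$ and $U$ are defined. The
maps in \eqref{factor} are then defined over $k_0$. By the claim and proper base
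change, their stalks at $s$ give an $\Aut(k/k_0)$-equivariant retraction of
$H^1_\et(Y_s,\Q_l)\to H^1_\et(Y_s\cap P',\Q_l)$. Semi-normalization does not change
\'etale cohomology, so Lemma \ref{retract} gives $\df(X)=0$. The isomorphism
follows from Theorem \ref{defect}.
\end{proof}

\rem The hypothesis on the dimension of $X$ cannot be omitted. A closed subscheme
of $\mathbb P^m$ cut out by $r$ forms of the same degree is a fiber of the
universal family over the affine space of all such $r$-tuples. The total space of
this family is a vector bundle over $\mathbb P^m$, so it is smooth. In particular,
the projective surface in \eqref{counter} is a fiber of a projective morphism on a
smooth variety.

\end{document}
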